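\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[On Beurling's uniqueness conjecture]{On Beurling's uniqueness conjecture for sparse modifications of the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beurling conjectured that the ordinary primes are the only generalized primes whose integers satisfy $N(x)=x+o(\log x)$. Pavlenkov has recently found counterexamples, which omit infinitely many ordinary primes. We prove the conjecture for all systems that omit finitely many. For systems that omit $O(x^{\theta})$ primes up to $x$, with $\theta<1$, we show that the remainder $O(\exp(\frac12\sqrt{\log\log x}))$ restores uniqueness. We also classify the systems with bounded remainder whose omitted primes have a convergent sum of reciprocals.
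\end{abstract}
\maketitle

\section{Introduction}

A Beurling generalized prime system $\cP$ is a non-decreasing sequence of real numbers that exceed $1$ and tend to infinity \cite{beurling,DZ}. Its generalized integers are the formal products of its members, and $N(x)$ counts, with multiplicity, those whose value is at most $x$. For the system $\PP$ of ordinary primes, $N(x)=\lfloor x\rfloor$.

How closely can another system imitate this counting function? According to Erd\H{o}s \cite[p.~103]{erdos}, Beurling conjectured that
\begin{equation}\label{eq1.1}
N(x)=x+o(\log x)
\end{equation}
forces $\cP=\PP$. Olofsson \cite{olofsson} showed that, for each $c>0$, exchanging two primes for a suitable real number gives $|N(x)-\lfloor x\rfloor|<c\log x$. He also confirmed the conjecture for finite modifications of $\PP$ in which more primes are added than removed \cite[Cor.~3.4]{olofsson}.

Pavlenkov \cite{pav1,pav2} has recently disproved the conjecture in general. By deleting three primes and replacing a very sparse infinite set of primes by their square roots, he obtained $N(x)=x+O(\log^{0.993}x)$. He showed that no counterexample has more primes than $\PP$ below every large $x$, and he proposed the revised conjecture that the remainder $o((\log x)^{\log2/\log3})$ characterizes $\PP$. To our knowledge, the conjecture has remained open for general finite modifications, and no lower bound for the remainder is known in a class that contains Pavlenkov's systems. For rigidity under periodicity or gap conditions, see \cite{hilberdink,lagarias,ruzsa}.

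We settle the finite case and obtain such a lower bound. Throughout, $S$ is the set of ordinary primes that do not occur in $\cP$. No assumption is made on the additional members of $\cP$.

\begin{theorem}\label{th1}
Each of the following conditions implies $\cP=\PP$.
\begin{itemize}
\item[(a)] $S$ is finite and \eqref{eq1.1} holds.
\item[(b)] $\#(S\cap[1,x])\ll x^{\theta}$ for some $\theta<1$, and
\begin{equation}\label{eq1.2}
N(x)=x+O\Big(\exp\big(\tfrac12\sqrt{\log\log x}\,\big)\Big).
\end{equation}
\item[(c)] $\sum_{p\in S}1/p<\infty$ and $N(x)=x+O(1)$.
\end{itemize}
\end{theorem}

Part (a) is sharp in both hypotheses: Olofsson's examples rule out $O(\log x)$, and Pavlenkov's rule out infinite $S$. Part (b) applies to Pavlenkov's systems, and it allows any remainder $O((\log\log x)^{A})$. We do not prove the revised conjecture, and we obtain nothing when $\sum_{p\in S}1/p$ diverges.

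Theorem \ref{th1} comes from structure theorems that hold for any density. Call $\cP$ a \emph{radical modification} if it arises from $\PP$ by deleting some primes and replacing some others, $p$, by a single root $p^{1/j}$, where the integer $j\geq2$ may depend on $p$. We show that $\cP$ must be a radical modification if $N(x)-ax$ is $o(\log x)$, $O(\log^{\beta}x)$ with $\beta<1/16$, or $O(1)$, under the respective hypotheses on $S$ in (a), (b), (c). These are Theorems \ref{th3}, \ref{th6} and \ref{th4}. In these ranges, therefore, Pavlenkov's device of taking roots is the only way to introduce new primes.

Our proofs are Fourier analytic. They exploit that the quotient of the zeta functions of $\cP$ and $\PP$ has integer coefficients, which can be recovered from the spectrum of the remainder.

\section{The quotient of the zeta functions}\label{sec2}

Let $Q$ be the multiset that remains of $\cP$ after removing one copy of each ordinary prime occurring in it. No member of $Q$ belongs to $S$. Write $\zeta$ for the Riemann zeta function, and $\zeta_{\cP}$, $\zeta_Q$ for the Euler products of $\cP$, $Q$. We set
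\[
F(s)=\frac{\zeta_{\cP}(s)}{\zeta(s)}=\prod_{p\in S}(1-p^{-s})\prod_{q\in Q}(1-q^{-s})^{-1}=\sum_{d}f(d)d^{-s}.
\]
The function $f:(0,\infty)\to\mathbb{Z}$ has locally finite support in $[1,\infty)$. It is majorized by the coefficient function $f^{+}$ of $\prod_{r\in S\cup Q}(1-r^{-s})^{-1}$, and
\begin{equation}\label{eq2.1}
N(x)=\sum_d f(d)\lfloor x/d\rfloor .
\end{equation}
We shall use the boundedly convergent expansion
\begin{equation}\label{eq2.2}
\frac12-\{y\}=\sum_{n=1}^{\infty}\frac{\sin 2\pi ny}{\pi n},\qquad y\notin\mathbb{Z}.
\end{equation}

\begin{lemma}\label{l1}
Suppose that $\sum_{p\in S}1/p<\infty$ and $N(x)\ll x$. Then $\sum f^{+}(d)/d<\infty$ and $N(x)\sim ax$ with $a=F(1)>0$. Moreover,
\begin{equation}\label{eq2.3}
E(x):=N(x)-ax=-\sum_d f(d)\{x/d\},\qquad x\geq0,
\end{equation}
and the following statements hold.
\begin{itemize}
\item[(i)] If $\#(S\cap[1,x])\ll x^{\theta}$ with $0\le\theta<1$, and $E(x)\ll\log(2+x)$, then $\sum f^{+}(d)d^{-\sigma}<\infty$ for all $\sigma>\theta$.
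\item[(ii)] If $S$ is finite and $E(x)=o(\log x)$, then $Q$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{eq2.4}
\zeta_Q(\sigma)=\frac{\zeta_{\cP}(\sigma)}{\zeta(\sigma)}\prod_{p\in S}(1-p^{-\sigma})^{-1}
\end{equation}
stays bounded as $\sigma\to1^{+}$. Thus $\sum f^+(d)/d<\infty$, and the first assertions follow from \eqref{eq2.1}.

In case (i), the formula $\zeta_{\cP}(s)=as/(s-1)+s\int_1^\infty E(x)x^{-s-1}\dd x$ continues $\zeta_{\cP}$ to $\Re e\,s>0$. Since $\zeta$ has no positive zeros, the right side of \eqref{eq2.4} is analytic at every real $\sigma>\theta$. Landau's theorem on Dirichlet series with non-negative coefficients gives the convergence.

In case (ii), we may take $\theta=0$. As $\sigma\to0^+$ we have $\zeta_{\cP}(\sigma)=o(1/\sigma)$, so that $\zeta_Q(\sigma)=o(\sigma^{-1-\#S})$. Any $m$ members of $Q$ give $\zeta_Q(\sigma)\gg\sigma^{-m}$. Hence $\#Q\leq\#S$.
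\end{proof}

\begin{lemma}\label{l2}
The function $f$ has finite support if and only if $\cP$ is a radical modification with $S$ finite. In that case $E$ is bounded, and $a=1$ only if $\cP=\PP$.
\end{lemma}

\begin{proof}
For a radical modification, $F$ is a product of factors $1-p^{-s}$ and $1+q^{-s}+\dots+q^{-(j-1)s}$, one for each $p\in S$. This gives one implication.

Conversely, let $\supp f$ be finite, and let $\Gamma$ be the multiplicative group it generates. If $d$ were the least member of $S\cup Q$ outside $\Gamma$, then $d$ could not be a product of two or more members of $S\cup Q$. We would have $f(d)\neq0$, which is absurd. So $S\subset\Gamma$, and $S$ is finite because $\Gamma$ has finite rank. By \eqref{eq2.1} the remainder is bounded, and $Q$ is finite by Lemma \ref{l1}. We thus have an identity of entire functions,
\[
F(s)\prod_{q\in Q}(1-q^{-s})=\prod_{p\in S}(1-p^{-s}).
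\]
Taking $s=2\pi i/\log q$ shows that each $q\in Q$ is a root of some $p\in S$. If $Q$ had two members $p^{1/j}$ and $p^{1/j'}$, the left side would have a multiple zero at $2\pi ijj'/\log p$, where the right side has a simple one. So $\cP$ is a radical modification.

Finally, if $a=1$, then $\prod_{q\in Q}(1-1/q)$ is rational. A Galois conjugation maps each $q$ to $\omega q$ with $|\omega|=1$, and $|1-1/(\omega q)|>1-1/q$ unless $\omega=1$. All $q\in Q$ must therefore be rational. This means that $Q$ is empty, and then so is $S$.
\end{proof}

We also record an inversion formula. Suppose that $g(d)=\sum_{n\geq1}h(nd)/n$ converges absolutely for all $d>0$, and let $\Pi_z$ be the product of the ordinary primes up to $z$. Then
\begin{equation}\label{eq2.5}
\sum_{m\mid\Pi_z}\frac{\mu(m)}{m}g(md)=\sum_{(n,\Pi_z)=1}\frac{h(nd)}{n}\longrightarrow h(d),\qquad z\to\infty.
\end{equation}

\section{Finite modifications}

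Part (a) of Theorem \ref{th1} follows from Lemma \ref{l2} and the next theorem. The proof uses Riesz products, a classical tool for lacunary series \cite[Chap.~V]{zygmund}.

\begin{theorem}\label{th3}
If $S$ is finite and $N(x)=ax+o(\log x)$, then $\cP$ is a radical modification. In particular, $N(x)=ax+O(1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{l1}, $Q$ is finite. Suppose that $\supp f$ is infinite.

We first isolate one pole of $F$. Choose $b>1$ with no positive power in the group generated by $S\cup Q$, and let $\Gamma\cong\mathbb{Z}^r$ be generated by $S\cup Q\cup\{b\}$. The Dirichlet polynomials supported on $\Gamma$ form a ring of Laurent polynomials over $\mathbb{C}$, which has unique factorization. The prime factors of $1-q^{-s}$ have the form $1-\omega\gamma^{-s}$, with $\omega$ a root of unity and $\gamma>1$ a primitive element of $\Gamma$. At least one of them survives in the reduced denominator of $F$. Multiplying $F$ by the rest of that denominator and by $1-b^{-s}$, we obtain
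\[
F(s)\sum_d u(d)d^{-s}=\frac{1}{1-\omega\gamma^{-s}}\sum_d h(d)d^{-s}.
\]
Here $u$ and $h$ have finite support, $\sum h(d)=0$, and the last polynomial is not divisible by $1-\omega\gamma^{-s}$. By \eqref{eq2.3},
\[
E_1(x):=\sum_d u(d)E(x/d)=\sum_{k\geq0}\omega^kV(x/\gamma^k),\qquad V(x)=-\sum_d h(d)\{x/d\}.
\]
We extend $E_1$ and $V$ to odd functions. Then $E_1(x)=o(\log|x|)$ and $V(x)\ll\min(1,|x|)$. By \eqref{eq2.2}, almost everywhere,
\[
V(x)=\sum_{\lambda>0}v(\lambda)\sin2\pi\lambda x,\qquad v(\lambda)=\sum_{n\geq1}\frac{h(n/\lambda)}{\pi n}\ll\frac1\lambda,
\]
and $\supp v$ lies in a finite union of progressions $d^{-1}\mathbb{N}$.

Put $C(\xi)=\sum_{l\in\mathbb{Z}}\omega^lv(\xi\gamma^l)$ and $h^*(d)=\sum_{l\in\mathbb{Z}}\omega^lh(d\gamma^{-l})$. Non-divisibility says precisely that $h^*\neq0$. The function $h^*$ is bounded and is supported on finitely many geometric progressions. Since $\pi C(1/d)=\sum_n h^*(nd)/n$, formula \eqref{eq2.5} provides a $\xi>0$ with $C(\xi)\ne0$.

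Let $m$ be a multiple of the order of $\omega$ with $\gamma^m\geq10$, and put $\xi_j=\xi\gamma^{-mj}$. Fix an even Schwartz probability density $\Omega_0$ whose Fourier transform $\widehat\Omega_0(y)=\int\Omega_0(x)e^{-2\pi ixy}\dd x$ is supported in $[-1,1]$. For $0\leq j\leq J$, let
\[
\Omega(x)=\xi_{J+1}\Omega_0(\xi_{J+1}x),\qquad G_j(x)=\Omega(x)\prod_{j<i\leq J}(1+\sin2\pi\xi_ix).
\]
By lacunarity, $G_j$ is a probability density with second moment $O(\xi_{J+1}^{-2})$. Its Fourier transform is supported in
\[
K_j=\Big\{\sum_{j<i\leq J}\epsilon_i\xi_i+\tau:\ \epsilon_i\in\{0,\pm1\},\ |\tau|\leq\xi_{J+1}\Big\}\subset[-2\xi_{j+1},2\xi_{j+1}].
\]
For fixed $m$, the second moment bound yields
\begin{equation}\label{eq3.1}
\int E_1G_0\dd x=o(J),\qquad J\to\infty.
\end{equation}

We now evaluate this integral. The terms of $E_1$ with $k>m(J+1)$ contribute $O(1)$, because $V(x)\ll|x|$. Since $V$ is odd and $G_0=\Omega+\sum_{j=1}^JG_j\sin2\pi\xi_jx$, the other terms contribute $\sum_{j=1}^{J}\sum_{k=0}^{m(J+1)}\omega^kI_{jk}$, where
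\[
I_{jk}=\int V(x/\gamma^k)\sin(2\pi\xi_jx)G_j(x)\dd x=\frac12\sum_\lambda v(\lambda)\,\Re e\,\widehat G_j(\lambda\gamma^{-k}-\xi_j).
\]
Write $k=mj+l$, so that $\omega^k=\omega^l$. Only frequencies $\lambda\in\gamma^l(\xi+\gamma^{mj}K_j)$ matter.

If $l\geq1$, fix the first $\lceil l/m\rceil-1$ signs in the definition of $K_j$. This covers the relevant frequencies by at most $3^{l/m}\leq\gamma^{l/2}$ intervals of length $4\xi$. Each interval contains $O(1)$ points of $\supp v$, and $v\ll\gamma^{-l}$ there. Hence $I_{jk}\ll\gamma^{-l/2}$, uniformly in $m$, $j$ and $J$.

Now fix $l_0$. The relevant frequencies are within relative distance $2\gamma^{-m}$ of $\xi\gamma^l$, and $\supp v$ is discrete and bounded away from $0$. So, if $m$ is large enough, $I_{jk}=v(\xi\gamma^l)/2$ for all $l\leq l_0$. For such $m$,
\[
\int E_1G_0\dd x=J\Big(\frac{C(\xi)}2+O(\gamma^{-l_0/2})\Big)+O(1).
\]
When $l_0$ is large this contradicts \eqref{eq3.1}. Thus $\supp f$ is finite, and Lemma \ref{l2} applies.
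\end{proof}

\section{The estimate $N(x)=ax+O(1)$}

Part (c) of Theorem \ref{th1} holds under a weaker hypothesis, namely boundedness in mean square along a sequence.

\begin{theorem}\label{th4}
Suppose that $\sum_{p\in S}1/p<\infty$ and $N(x)\sim ax$. The following are equivalent.
\begin{itemize}
\item[(i)] $N(x)=ax+O(1)$.
\item[(ii)] $\liminf_{X\to\infty}X^{-1}\int_0^X|N(x)-ax|^2\dd x<\infty$.
\item[(iii)] $\cP$ is a radical modification and $S$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{l2}, it is enough to show that (ii) makes $\supp f$ finite. For $\xi>0$, integration by parts gives
\[
\Big|\frac1X\int_0^X\{x/d\}e^{-2\pi i\xi x}\dd x\Big|\leq\frac1{\xi d}.
\]
As $\sum|f(d)|/d<\infty$, we may take mean values in \eqref{eq2.3} term by term. From \eqref{eq2.2},
\[
\lim_{X\to\infty}\frac{2\pi i}X\int_0^XE(x)e^{-2\pi ix/d}\dd x=\sum_{n\geq1}\frac{f(nd)}n=:g(d),\qquad d>0.
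\]
By (ii) and Bessel's inequality, $g$ belongs to $\ell^2$ of the discrete multiplicative group $(0,\infty)$. Young's inequality on this group shows that the left side of \eqref{eq2.5} has $\ell^4$ norm at most $(\sum_m m^{-4/3})^{3/4}\|g\|_2$. Fatou's lemma then gives $f\in\ell^4$. An integer-valued function in $\ell^4$ has finite support.
\end{proof}

\section{Approximation by short Euler products}

An unbounded remainder requires a version of the last argument at finite resolution. The difficulty is that a member of $Q$ may lie so close to a member of $S$ that their effects cancel over a very long range.

In this section we assume that $S\cup Q\ne\emptyset$, that $\sum f^+(d)d^{-\theta}<\infty$ for some $\theta\in(0,1)$, and that $E(x)\ll\log(2+x)$. Implied constants may depend on $\cP$ and $\theta$. We write
\[
H(X)=2+\sup_{0\leq x\leq X}|E(x)|.
\]
A \emph{$(D,\eta)$-approximation} of $f$ is a function $g(c)=\sum_{d\in A,\ \varphi(d)=c}f(d)$, where
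\[
\supp f\cap[1,D]\subset A\subset\supp f\cap[1,2D],
\]
and $\varphi:A\to\supp f$ satisfies $|1/d-1/\varphi(d)|\leq\eta$. Thus $g$ arises by merging nearby terms of $F$.

\begin{lemma}\label{l3}
Put $\kappa=(1-\theta)/2$. Let $D$ and the integer $n$ be sufficiently large, and suppose that $D_1=D^{2/\kappa}$, $0<\eta\leq D_1^{-2}$ and $n\leq\eta^{-\kappa/3}$. If $f$ has a $(D_1,\eta^4)$-approximation $\nu$ with $\|\nu\|_1\leq n$, then it has a $(D,2\eta)$-approximation $g$ with $\|g\|_1\ll H(\eta^{-4})^2\log^4n$.
\end{lemma}

\begin{proof}
Let $\rho=\eta/(4n)$. Divide the line into cells of length $\eta$ so that no point $1/c$ with $\nu(c)\neq0$ is within $\rho$ of an endpoint. Keep the cells $I$ that meet $[3/(4D),1]$, and put $b_I=\sum_{1/c\in I}\nu(c)$. Merging the terms of $\nu$ in each of these cells gives a $(D,2\eta)$-approximation $g$. Since the $b_I$ are integers,
\[
W_1:=\|g\|_1=\sum_I|b_I|\leq\min(n,W),\qquad\text{where } W=\sum_Ib_I^2.
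\]
It suffices to bound $W$.

Let $\chi_I$ be the trapezoidal function that vanishes off $I$ and equals $1$ at the points of $I$ whose distance to the endpoints is at least $\rho$. Put $\chi=\sum b_I\chi_I$, so that $\sum_c\nu(c)\chi(1/c)=W$, and let
\[
\Theta(x)=\int_0^\infty\chi(\xi)\sin2\pi\xi x\dd\xi .
\]
The $\chi_I$ are translates of one function. Hence $|\Theta(x)|\ll|T(x)|\min(\eta,x^{-1},\rho^{-1}x^{-2})$ for $x>0$, where $T$ has period $1/\eta$, mean square $W$, and $|T|\leq W_1$. Summing over periods gives $\int_0^\infty|\Theta|\ll\sqrt W\log n$. With $z=n^3\leq\eta^{-\kappa}$, we deduce
\begin{equation}\label{eq5.1}
Z:=4\pi\sum_{k\leq z}\frac{\mu(k)}k\int_0^\infty E(kx)\Theta(x)\dd x\ll H(\eta^{-4})\sqrt W\log^2n+1.
\end{equation}
The last term accounts for the range $x>\eta^{-3}$.

By \eqref{eq2.2}, \eqref{eq2.3} and Fourier inversion, $Z=\sum_df(d)\Phi(1/d)$, where
\begin{align}
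\Phi(\alpha)&=\sum_{k\leq z}\frac{\mu(k)}k\Big(\sum_{m\geq1}\frac{\chi(mk\alpha)}m-\int\frac{\chi(\xi)}{\xi}\dd\xi\Big)\label{eq5.2}\\
&=\chi(\alpha)+\sum_{m>z}\frac{u_m}m\chi(m\alpha)-\sum_{k\leq z}\frac{\mu(k)}k\int\frac{\chi(\xi)}{\xi}\dd\xi,\label{eq5.3}
\end{align}
and $|u_m|$ is at most the number of divisors of $m$. The last term of \eqref{eq5.3} is constant and is $O(W_1D\eta)$, since $|\sum_{k\le z}\mu(k)/k|\le1$.

We claim that $\Phi(1/d)\ll W_1Dd^{\kappa-1}$ for $d>D_1$. If $d\leq1/\eta$, each cell contains at most two points $m/d$, and these have $d/(2D)\leq m\leq2d$. The claim then follows from \eqref{eq5.3} and the divisor bound. If $d>1/\eta$, the inner sum in \eqref{eq5.2} is a Riemann sum of mesh $k/d$ for $\chi(\xi)/\xi$, whose total variation is $O(W_1D)$. Thus $\Phi(1/d)\ll zW_1D/d$, and $z\leq d^{\kappa}$. This proves the claim. The terms of $f$ not used in $\nu$ therefore contribute $O(W_1DD_1^{-\kappa})=O(W_1/D)$ to $Z$.

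On $[1/(3D_1),1]$, the function $\Phi$ has Lipschitz constant $O(D_1^2W_1/\rho)$. Replacing the remaining terms of $f$ by $\nu$ thus changes $Z$ by $O(D_1^3W_1n\eta^3)=O(W_1/D)$. Finally, $\supp\nu\subset[1,1/\eta]$, so \eqref{eq5.3} gives
\[
\sum_c\nu(c)\Phi(1/c)=W+O(nW_1z^{-1/2}+nW_1D\eta).
\]
Since $W_1\leq W$, we have $Z\geq W/2$ when $D$ and $n$ are large. The lemma follows from \eqref{eq5.1}.
\end{proof}

\begin{lemma}\label{l4}
There is $B>0$ such that, for all large $D$ and $0<\eta\leq D^{-B}$, the function $f$ has a $(D,\eta)$-approximation $g$ with
\[
\|g\|_1\ll H(\eta^{-5})^2\big(\log\log(1/\eta)\big)^4.
\]
\end{lemma}

\begin{proof}
Let $D_1=D^{2/\kappa}$ and $D_2=D_1^{2/\kappa}$. The restriction of $f$ to $[1,D_2]$ is an approximation of any precision, with norm $O(D_2)$. If $B$ is large, Lemma \ref{l3} turns it into a $(D_1,(\eta/2)^4)$-approximation of norm $O(\log^6(1/\eta))$. A second application, with $\eta/2$ in place of $\eta$, gives the result.
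\end{proof}

We next pass from the coefficients of $F$ to its Euler factors. For a probability measure $\lambda$ on $\mathbb{R}$, write $\hat\lambda(v)=\int\cos tv\dd\lambda(t)$.

\begin{proposition}\label{p1}
There is a constant $C_1$ with the following property. Let $K$ be sufficiently large, let $L=K^2\log K$, and suppose that
\[
C_1H(e^{20L})^2\log^4K\leq M\leq K^{1/4},\qquad\sigma=\frac{M^2\log^{10}K}{K}.
\]
Then there are $S'\subset S$ and $Q'\subset Q$, each with at most $K$ members, such that:
\begin{itemize}
\item[(i)] $Q'$ contains every member $q\leq e^{1/\sigma}$ of $Q$ with $|\log(q/p)|>e^{-2L}$ for all $p\in S$;
\item[(ii)] every probability measure $\lambda$ on $[-e^L,e^L]$ satisfies
\begin{equation}\label{eq5.4}
\sum_{q\in Q'}\sum_{k\geq1}\frac{\hat\lambda(k\log q)}{kq^{k\sigma}}\leq\log M+1+\sum_{p\in S'}\ \sum_{1\le k\leq K/\log p}\frac{\hat\lambda(k\log p)}{kp^{k\sigma}}.
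\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
For functions $h$ with locally finite support in $[1,\infty)$, put
\[
\|h\|=\int_0^K\Big|\sum_{d\leq e^u}h(d)\Big|\dd u,\qquad |h|_K=\sum_{d\leq e^K}|h(d)|.
\]
Multiplicative convolution satisfies $\|h_1*h_2\|\leq\|h_1\|\,|h_2|_K$. Lemma \ref{l4} provides an $(e^K,e^{-4L})$-approximation $g$ with $\|g\|_1\leq M$. We have $\|f-g\|\ll e^{2K-4L}$. Also, $f(1)=g(1)=1$, and both functions vanish on $(1,r_0)$, where $r_0=\min(S\cup Q)$.

Let $\delta$ be the convolution identity. For $h=f$ or $h=g$, define
\[
\ell_h=\sum_{m\geq1}\frac{(-1)^{m-1}}m(h-\delta)^{*m},\qquad\varepsilon_h(d)=\sum_{k\geq1}\frac{\mu(k)}k\ell_h(d^{1/k}).
\]
By the Euler product, $\varepsilon_f$ equals $-1$ on $S$, equals the multiplicity on $Q$, and vanishes elsewhere. The function $\varepsilon_g$ is supported on the semigroup $\mathcal{G}$ generated by $\supp g$. On $[1,e^K]$ only indices $m,k\ll K$ matter, and $|f|_K,|g|_K\ll e^K$. Hence
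\begin{equation}\label{eq5.5}
\|\varepsilon_f-\varepsilon_g\|\leq e^{O(K^2)}\|f-g\|\leq e^{-3L}.
\end{equation}

Call $p\in S\cap[1,e^{K-1}]$ \emph{isolated} if $|\log(q/p)|>e^{-2L}$ for all $q\in Q$. An isolated prime is within logarithmic distance $e^{-2L}$ of $\mathcal{G}$. Otherwise the jump of $\varepsilon_f$ at $p$ would make the norm in \eqref{eq5.5} at least $e^{-2L}$.

Suppose there were $r=\lceil M\log^2K\rceil$ isolated primes. Their $2^r$ squarefree products are distinct integers below $e^{K^2}$, so they approximate distinct points of $\mathcal{G}\cap[1,e^{K^2}]$. But this set has at most $(1+K^2/\log r_0)^M<2^r$ points. There are thus fewer than $r$ isolated primes.

Match each other prime in $S\cap[1,e^{K-1}]$ with a member of $Q$ within logarithmic distance $e^{-2L}$. Distinct primes receive distinct partners. Removing these pairs leaves $S_1\subset S$ and $Q_1\subset Q$. Let $f_1$ be the coefficient function of the corresponding Euler product. It arises from $f$ on replacing each matched $q$ by its partner. This moves each of the $O(e^K)$ relevant formal products by $O(Ke^{-2L})$ on the logarithmic scale. Therefore
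\begin{equation}\label{eq5.6}
\|f_1-g\|\leq e^{3K-2L}.
\end{equation}

On $[1,e^{K-1}]$, the coefficient function of $\zeta_{Q_1}$ is $f_1*h$, where $h$ is the indicator of the semigroup generated by the isolated primes. We have $|h|_K\leq(2K)^r$ and $\|f_1\|\leq KM+1$. By positivity, at most $(2K)^{r+2}$ formal products of $Q_1$ lie in $[1,e^{K-2}]$. Put
\[
r_1=\lceil M\log^4K\rceil,\qquad K_1=(K-2)/r_1.
\]
Since $2^{r_1}>(2K)^{r+2}$, fewer than $r_1$ members of $Q_1$ lie in $[1,e^{K_1}]$. Let $S'$ and $Q'$ be the parts of $S_1$ and $Q_1$ in that interval. Then (i) holds, because $1/\sigma\leq K_1$.

Consider
\[
P(s)=\prod_{p\in S'}(1-p^{-s})\prod_{q\in Q'}(1-q^{-s})^{-1},\qquad s=\sigma+it,\quad|t|\leq e^L.
\]
Its coefficients agree with $f_1$ on $[1,e^{K_1}]$. Let $\phi$ equal $1$ on $[0,K_1/2]$, vanish beyond $K_1$, and be linear in between. By Rankin's trick,
\[
\Big|P(s)-\sum_df_1(d)d^{-s}\phi(\log d)\Big|\leq e^{-\sigma K_1/4}\prod_{y\in S'\cup Q'}(1-y^{-\sigma/2})^{-1}\leq e^{-\sigma K_1/4}K^{2r_1}=o(1).
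\]
By partial summation and \eqref{eq5.6}, replacing $f_1$ by $g$ changes the sum by $O(e^{3K-L})$. Thus $|P(s)|\leq2M$. We obtain \eqref{eq5.4} by integrating $\log|P(\sigma+it)|$ against $\lambda$. The omitted terms, those with $k\log p>K$, contribute $O(K^2e^{-\sigma K})=o(1)$.
\end{proof}

\section{Thin modifications}

We now apply Proposition \ref{p1} with suitable Fej\'er weights. We repeatedly use that the logarithms of two distinct positive integers not exceeding $X$ differ by at least $1/X$.

\begin{theorem}\label{th6}
Suppose that $\#(S\cap[1,x])\ll x^\theta$ with $\theta<1$, and that $N(x)=ax+O(\log^\beta x)$ with $0\le\beta<1/16$. Then $\cP$ is a radical modification.
\end{theorem}

\begin{proof}
By Lemma \ref{l1}, the previous section applies after increasing $\theta$. Choose $\alpha$ with $4\beta<\alpha<1/4$. For large $K$ we may take $M=K^\alpha$ in Proposition \ref{p1}, and then $M=o(\sigma^{-1/2})$.

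Fix $b>1$, and suppose that $m\geq1$ given members of $Q$ are positive integer powers of $b$. They belong to $Q'$ when $K$ is large. Let $Y=\lfloor e^{L/2}\rfloor$, and let $\lambda$ give mass $(1-|n|/Y)/Y$ to $2\pi n/\log b$ for $|n|<Y$. Then $0\leq\hat\lambda\leq1$, with $\hat\lambda=1$ on $(\log b)\mathbb{Z}$. At distance more than $Y^{-1/2}$ from this lattice, $\hat\lambda\ll1/Y$. The left side of \eqref{eq5.4} is at least $m\log(1/\sigma)-O(1)$.

Call a pair $(p,k)$ on the right side of \eqref{eq5.4} \emph{resonant} if
\[
|k\log p-j\log b|\leq Y^{-1/2}
\]
for some integer $j$, where necessarily $1\leq j\ll K$. The other pairs contribute $o(1)$. For two resonant pairs, the integers $p^{kj'}$ and $p'^{\,k'j}$ are at most $e^{O(K^2)}$, while their logarithms differ by $O(KY^{-1/2})$. They must be equal, so $p=p'$ and $j/k=j'/k'$.

Write the common ratio as $j_0/k_0$ in lowest terms. All resonant $k$ are multiples of $k_0$, so \eqref{eq5.4} gives
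\[
\Big(m-\frac1{k_0}\Big)\log\frac1\sigma\leq\log M+O(1),
\]
where $1/k_0$ is read as $0$ if there are no resonant pairs. As $M=o(\sigma^{-1/2})$, this forces $m=1$ and $k_0=1$.

For every large $K$ we have thus found $p\in S\cap[1,e^K]$ and an integer $j_0$ with $|\log p-j_0\log b|\leq Y^{-1/2}$. The same comparison of integers shows that $K$ and $K+1$ give the same pair $(p,j_0)$. Letting $K\to\infty$, we conclude that $p=b^{j_0}$.

Taking $b=q$ shows that each $q\in Q$ is a root of a prime in $S$. Two members of $Q$ cannot be roots of the same prime, since they would be powers of a common $b$, and $m=2$ has been excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(b)]
By Theorem \ref{th6}, $\cP$ is a radical modification. Suppose that $\cP\neq\PP$. Then $S$ is infinite, by Lemma \ref{l2}. If $p_i\in S$ is replaced by $p_i^{1/j}$, put $q_i=p_i^{1/j}$ and $w_i=j$. If it is deleted, put $q_i=p_i$ and $w_i=2$. We order $S$ so that $q_1<q_2<\cdots$. The numbers $\prod q_i^{e_i}$ with $0\leq e_i<w_i$ are distinct. They make up $\supp f$, and $f=\pm1$ on them. Set
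\[
B_k=\prod_{i\leq k}w_i,\qquad\Lambda_k=\sum_{i\leq k}\log p_i.
\]
We shall prove two incompatible inequalities between these quantities.

\emph{Step 1: the degrees of the roots.} Let $\mathcal{I}$ be the set of indices with $q_i\in Q$ and $q_i\leq e^R$, and let $J=J(R)=\prod_{i\in\mathcal{I}}w_i$. We claim that
\begin{equation}\label{eq6.1}
J(R)=R^{o(1)}.
\end{equation}
Apply Proposition \ref{p1} with $K=(RJ)^4$. By \eqref{eq1.2}, we can take $M=K^{o(1)}$, so $\sigma=K^{-1+o(1)}$. Note that $\sum_{i\in\mathcal{I}}\log p_i\leq RJ=K^{1/4}$. For $i\in\mathcal{I}$ and $p\in S$, comparing the integers $p_i$ and $p^{w_i}$ gives $|\log(q_i/p)|>e^{-K}$. Hence $q_i\in Q'$.

With $T=e^L$, define the probability measure
\[
\dd\lambda(t)=\frac1{Z_0T}\Big(1-\frac{|t|}T\Big)_+\prod_{i\in\mathcal{I}}\ \sum_{|n|<w_i}\Big(1-\frac{|n|}{w_i}\Big)\cos(nt\log q_i)\dd t,
\]
where $Z_0$ is the normalizing constant. Writing $\Delta(v)=(2\sin(Tv/2)/(Tv))^2$, we have
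\[
\hat\lambda(v)=\frac1{Z_0}\sum_{|n_i|<w_i}\ \prod_{i\in\mathcal{I}}\Big(1-\frac{|n_i|}{w_i}\Big)\Delta\Big(v-\sum_{i\in\mathcal{I}}n_i\log q_i\Big)\geq0.
\]
The coefficients in this sum add up to $J$. Suppose that $v=0$ and $(n_i)\neq0$, or that $v=k\log p\leq K$ with $p$ prime and $k\geq1$. Then $J$ times the argument of $\Delta$ is the logarithm of a ratio of two distinct integers not exceeding $e^{2JK}$. So $\Delta\leq e^{-L}$ there.

Consequently $Z_0=1+o(1)$, and the sum on the right side of \eqref{eq5.4} is $o(1)$. Since $p_i^{-\sigma}\to1$ uniformly for $i\in\mathcal{I}$, the left side is at least
\[
(1-o(1))\sum_{i\in\mathcal{I}}\sum_{k<w_i}\frac1k\Big(1-\frac k{w_i}\Big)=(1-o(1))\sum_{i\in\mathcal{I}}\sum_{k=2}^{w_i}\frac1k\geq\Big(\frac12-o(1)\Big)\log J.
\]
Thus $\log J\ll\log M=o(\log R+\log J)$, which proves \eqref{eq6.1}.

\emph{Step 2: counting terms.} Let $D=e^{\Lambda_k}$ and $J=J(\Lambda_k+2)$. At least $B_k$ points of $\supp f$ lie in $[1,D]$. The $J$-th powers of the points of $\supp f\cap[1,3D]$ are distinct integers. Their reciprocals are therefore more than $\eta=\exp(-CJ\Lambda_k)$ apart, for a large constant $C$, and a $(D,\eta)$-approximation cannot merge any terms. By \eqref{eq6.1}, $\log\log(1/\eta)\sim\log\Lambda_k$. Lemma \ref{l4} and \eqref{eq1.2} now give
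\begin{equation}\label{eq6.2}
\log B_k\leq(1+o(1))\sqrt{\log\Lambda_k}.
\end{equation}

\emph{Step 3: Liouville's inequality.} Let $a_k$ be the density of the system in which only the first $k$ modifications are made. By Lemma \ref{l2}, $a_k\neq1$. The number $p_1\cdots p_k\,a_k$ is an algebraic integer of degree at most $B_k$, and the conjugates of $a_k$ have modulus at most $B_k$. Also $\log B_k\ll\Lambda_k$. Taking the norm of $p_1\cdots p_k(a_k-1)$, we obtain
\[
|a_k-1|\geq\exp(-O(B_k\Lambda_k)).
\]
For $x<q_{k+1}$, formula \eqref{eq2.1} gives $N(x)=a_kx+O(B_k)$, as in \cite[Sect.~2]{pav2}. Comparing with \eqref{eq1.2} at $x=q_{k+1}/2$, we get $|a_k-1|q_{k+1}\ll B_k+\log q_{k+1}$. Hence $\log q_{k+1}\ll B_k\Lambda_k$, and
\[
\Lambda_{k+1}\leq\Lambda_k+w_{k+1}\log q_{k+1}\ll B_{k+1}\Lambda_k.
\]
We iterate this, using $0\leq\log B_i\leq\log B_k-(k-i)\log2$ and $k\ll\log B_k$, to find
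\[
\log\Lambda_k\leq\sum_{i\leq k}\log B_i+O(k)\leq\frac{\log^2B_k}{2\log2}+O(\log B_k).
\]
Since $B_k\to\infty$ and $2\log2>1$, this contradicts \eqref{eq6.2}.
\end{proof}

We conclude with three examples that delimit these results.

\begin{example}
Replacing $2$ by $\sqrt2$ gives $N(x)=\lfloor x\rfloor+\lfloor x/\sqrt2\rfloor$. The remainder is bounded but not periodic. So roots do occur in Theorems \ref{th3} and \ref{th4}, whereas a periodic remainder only allows deletions \cite{hilberdink}. If $2$ is replaced by a transcendental number $q>1$ instead, then
\[
N(x)=\sum_{k\geq0}\big(\lfloor x/q^k\rfloor-\lfloor x/(2q^k)\rfloor\big)=ax+O(\log x).
\]
Theorem \ref{th6} therefore fails for $\beta=1$.
\end{example}

\begin{example}
Let $\Psi(x)$ increase to infinity. Delete primes $p_1<p_2<\cdots$ with $p_{k+1}\geq2p_k$ and $\Psi(p_k)\geq2^k$. For $p_k\leq x<p_{k+1}$, formula \eqref{eq2.1} gives $N(x)=ax+O(2^k)=ax+O(\Psi(x))$. Thus the bound $O(1)$ in Theorem \ref{th4} cannot be relaxed for a general density. The unbounded remainder in Theorem \ref{th1}(b) is admissible because of the arithmetic nature of the density $1$.
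\end{example}

\begin{example}
The system of \cite[Thm.~1.1]{pav2} omits $O(\log\log x)$ primes up to $x$ and has $N(x)=x+O(\log^{0.993}x)$. Among systems $\cP\neq\PP$ that omit $O(x^\theta)$ primes, this remainder is therefore attainable, while \eqref{eq1.2} is not. The true threshold remains open.
\end{example}

\end{document}
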